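\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\TF}{T_{\mathrm{FCFS}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tail-Robust Scheduling: The Exact Trade-off between Heavy and Light Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wierman and Zwart proved that no non-learning policy for the GI/GI/1 queue has
an optimal sojourn time tail for both heavy-tailed and light-tailed job sizes.
We determine how much has to be given up. Among all policies which improve on
the worst case for regularly varying job sizes at loads up to $r$, we find the
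largest decay rate that is possible for job sizes with an exponential tail. One
policy, which knows only $r$ and does not see job sizes, attains this rate for
all such distributions and is optimal, constant included, for all regularly
varying ones. If nothing is known about the load, no policy improves on the
worst case in both regimes. If the load is known, the M/M/1 decay rate need not
suffer at all, and knowledge of further moments never helps. Job sizes with an
entire moment generating function are also treated.
\end{abstract}

\section{Introduction}

Consider a server of unit speed, fed by jobs with i.i.d.\ sizes $S$ and i.i.d.\
interarrival times $A$ at load $\rho=ES/EA<1$. The tail of the stationary
sojourn time $T$ depends on the scheduling policy, and which policies are good
depends on $\bar F(x)=P(S>x)$. If $\bar F$ is regularly varying, the best
possible behaviour is\footnote{Here $f\sim g$ means $f/g\rightarrow1$ at
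infinity.}
\begin{equation}
P(T>t)\sim\bar F((1-\rho)t). \label{best}
\end{equation}
It is obtained by serving the job with the least remaining, or the least
attained, service \cite{NuWZ}, whereas first-come first-served (FCFS) gives the
worst possible order $t\bar F(t)$. If instead the moment generating function
(mgf) $M(\theta)=Ee^{\theta S}$ has a positive critical exponent
$\theta^{\ast}=\sup\{\theta:M(\theta)<\infty\}$, the ranking is reversed. Now
FCFS has the largest exponential decay rate $\gamma$. For unbounded sizes the
two other policies have the smallest one, the decay rate $\gamma_b$ of the busy
period. See \cite{BZ} for a survey.

Wierman and Zwart \cite{WZ} showed that no work-conserving, non-anticipating,
non-learning policy is optimal in both regimes. Their proof changes measure
between a heavy-tailed queue and a light-tailed one built for the purpose by
exponential tilting. It leaves open how large the loss must be in a given queue,
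and what the scheduler has to know in order to reduce it. Nair, Wierman and
Zwart \cite{NaWZ} showed that knowing the load helps: limited processor sharing
with $c>1/(1-\rho)$ service positions is better than the worst case in both
regimes, and has the optimal tail index or decay rate on a subclass of each.
For fixed $c$, however, it is not optimal for tail indices close to $1$, and it
loses decay rate already in the M/M/1 queue. Later work, such as
\cite{SK,YS,LHS}, treats policies designed for a known distribution or a known
regime. As far as we are aware, the optimal trade-off was not known even for
exponential job sizes.

\bigskip

In this paper we determine the trade-off. Let $r\in(0,1]$ be a known upper bound
on the load, so that $r=1$ means no information. Call a policy
\emph{$r$-robust} if
\begin{equation}
\liminf_{t\rightarrow\infty}\frac{P(T>t)}{t\bar F(t)}=0 \label{robust}
\end{equation}
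whenever $\bar F$ is regularly varying of index below $-1$ and $\rho\leq r$.
This asks for no more than some improvement on the worst order. We show that in
a queue with $\rho\leq r$ and
\begin{equation}
-\log\bar F(x)\sim\theta^{\ast}x,\qquad0<\theta^{\ast}<\infty, \label{exptail}
\end{equation}
the largest decay rate of an $r$-robust policy is
\begin{equation}
\min\{\gamma,\eta(r)\},\qquad
\eta(r)=(1-r)\theta^{\ast}+\sup_{0\leq\theta<\theta^{\ast}}
\{r\theta-\Psi(\theta)\}. \label{frontier}
\end{equation}
Here $\Psi$ is the cumulant function of the incoming work, equal to
$\lambda(M-1)$ for Poisson arrivals of rate $\lambda$. The upper bound holds for
all policies in the class of \cite{WZ}, which may see job sizes and may
randomize. It is attained, in all these queues at once, by a deterministic
policy which does not see job sizes. This policy satisfies not only
(\ref{robust}) but (\ref{best}), for every tail index.

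Thus the slightest improvement for heavy tails costs as much as full
optimality. Since $\eta(1)=\gamma_b$, a policy which is robust at all loads has
the \emph{worst} possible decay rate in every queue satisfying (\ref{exptail}).
If the load is known exactly, (\ref{frontier}) becomes
$\min\{\gamma,(1-\rho)\theta^{\ast}\}$. This equals $\gamma$ in the M/M/1 queue,
and it cannot be improved by also knowing the interarrival law and any finite
number of moments of $S$.

The upper bound comes from imitating the given light-tailed queue by a
heavy-tailed one. An Esscher transform raises the load, and (\ref{exptail})
allows us to insert large jobs at an entropy cost of $\theta^{\ast}$ per unit of
work. The matching policy follows FCFS except when unusually long jobs have used
about a fraction $1-r$ or more of the current busy period.

Finally, we consider $\theta^{\ast}=\infty$. Here a policy with no information
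at all satisfies (\ref{best}) for all heavy tails and does as well as FCFS for
all job sizes with bounded, Gaussian or Poisson-type tails. No policy does so
for every entire mgf.

\section{Background in Queueing Theory}

\subsection{Models and policies}

A \emph{model} $P=(G,F)$ consists of the laws $G$ of $A$ and $F$ of $S$, both on
$(0,\infty)$, with $\rho<1$. We assume throughout that $EA^{1+\zeta}<\infty$ for
some $\zeta>0$. The letter $P$ also denotes the law of independent sequences
$(A_i)$, $(S_i)$ drawn from $G$ and $F$. Job $i\geq1$ has size $S_i$ and arrives
at time $a_i=A_1+\dots+A_{i-1}$, and job $1$ finds the system empty. The first
busy period consists of
\[
N=\min\{n\geq1:S_1+\dots+S_n\leq a_{n+1}\}
\]
jobs and has length $B=S_1+\dots+S_N$. For $q\geq1$ we have $EN^q<\infty$
whenever $ES^q<\infty$, see \cite[Chapter 3, Theorem 3.1]{Gut}.

As in \cite{WZ}, a \emph{policy} is work-conserving, non-anticipating and
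non-learning. That is, at each time of a busy period it divides the full
capacity among the jobs present. The division is a measurable function of the
age of the busy period, of the arrival times (counted from its start) and sizes
of its jobs so far, and of an independent random seed drawn afresh for each busy
period. Preemption is free. A policy is \emph{blind} if it learns sizes only by
serving jobs. If $T_i$ is the sojourn time of job $i$, the long-run fraction of
jobs with sojourn time above $t$ is
\begin{equation}
P(T>t)=\frac{1}{EN}\,E\sum_{i=1}^{N}\one\{T_i>t\}. \label{cycle}
\end{equation}
The \emph{decay rate} of a policy $\pi$ is
$d(\pi,P)=\liminf_{t\rightarrow\infty}-t^{-1}\log P(T>t)$.

Job $i\leq N$ finds the workload $W_i=S_1+\dots+S_{i-1}-a_i$ under every policy,
and its FCFS sojourn time is $W_i+S_i$. Let $X_i(u)$ be the total size of the
jobs arriving in $(a_i,a_i+u]$. We shall often use that the three objects
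$(\one\{N\geq i\},W_i)$, $S_i$ and $X_i(\cdot)$ are independent, and that
$X_i(u)/u\rightarrow\rho$ almost surely.

\subsection{Light tails}

A model is \emph{light-tailed} if $\theta^{\ast}>0$. For
$0\leq\theta<\theta^{\ast}$ define $\Psi(\theta)\geq0$ by
$M(\theta)Ee^{-\Psi(\theta)A}=1$, and set
\[
\gamma=\sup\{\theta\in[0,\theta^{\ast}):\Psi(\theta)\leq\theta\},\qquad
\gamma_b=\sup_{0\leq\theta<\theta^{\ast}}\{\theta-\Psi(\theta)\}.
\]
Jensen's inequality gives $\Psi(\theta)\geq\rho\theta$, hence
$\gamma_b\leq(1-\rho)\gamma$. If $\theta^{\ast}<\infty$, the function $\eta$ of
(\ref{frontier}) is continuous and non-increasing, with
\[
\eta(\rho)=(1-\rho)\theta^{\ast},\qquad\eta(1)=\gamma_b.
\]

\begin{theorem}[Waiting time and busy period, see Section 2 of \cite{NZ}]
In a light-tailed model with unbounded sizes, the stationary FCFS waiting time
$W$ and the busy period satisfy $-\log P(W>t)\sim\gamma t$ and
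$-\log P(B>t)\sim\gamma_bt$.
\end{theorem}

Since $\TF=W+S$ with independent summands and $\gamma\leq\theta^{\ast}$, we also
have $-\log P(\TF>t)\sim\gamma t$. The following consequence is well known
\cite{SR,BZ}.

\begin{proposition}
\label{range}In a light-tailed model with unbounded sizes, every policy
satisfies $e^{-\gamma t+o(t)}\leq P(T>t)\leq e^{-\gamma_bt+o(t)}$.
\end{proposition}

\begin{proof}
If $W_i+S_i>t$, one of the jobs $1,\dots,i$ is still present at time $a_i+t$.
By (\ref{cycle}) and H\"older's inequality, for every $q>1$,
\[
EN\cdot P(\TF>t)\leq E\big[N;\max_{i\leq N}T_i>t\big]
\leq\Vert N\Vert_q\big(EN\cdot P(T>t)\big)^{1-1/q}.
\]
Likewise $P(T>t)\leq E[N;B>t]\leq\Vert N\Vert_qP(B>t)^{1-1/q}$. Let
$q\rightarrow\infty$.
\end{proof}

\subsection{Exponential and heavy tails}

A model is \emph{heavy-tailed} if $\bar F$ is regularly varying of index
$-\alpha$ for some $\alpha>1$, and \emph{exponential-tailed} if (\ref{exptail})
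holds. Note that $\liminf-x^{-1}\log\bar F(x)=\theta^{\ast}$ in any case, so
that (\ref{exptail}) only asks for the existence of a limit. This can be read
off the mgf.

\begin{theorem}[Benaim and Friz, Criteria I and II in \cite{BF}]
\label{tauber}Let $0<\theta^{\ast}<\infty$. Suppose that
$\log M(\theta^{\ast}-1/x)$, or $M^{(n)}(\theta^{\ast}-1/x)$ for some $n\geq0$,
is regularly varying of positive index as $x\rightarrow\infty$. Then
(\ref{exptail}) holds.\footnote{In \cite{BF} the measure $F$ is finite and also
has a finite critical exponent on the left. Adding an exponential law on the
negative half-line arranges this and affects neither hypothesis nor
conclusion.}
\end{theorem}

\section{Heavy-tailed imitations of light-tailed queues}

We start with the fact that a large job can leave early only at the expense of
many small ones. A necessary condition of this kind, followed by a change of
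measure, is also the plan of \cite{WZ}.

\begin{lemma}[Backlog]
\label{backlog}Take any model and $0<\varepsilon<\rho$. There are $c>0$ and
events $\Gamma_{i,t}$, determined by $X_i(\cdot)$, with
$P(\Gamma_{i,t})\rightarrow1$ as $t\rightarrow\infty$ and the following
property. Under every policy, on the event
\[
\{N\geq i,\ S_i>(1-\rho+\varepsilon)t,\ T_i\leq t\}\cap\Gamma_{i,t}
\]
at least $ct$ of the jobs $1,\dots,N$ have sojourn time above $ct$.
\end{lemma}

\begin{proof}
Choose $K\geq1$ with $E[S;S\leq K]/EA>\rho-\varepsilon/4$, and let $X_i^K$ be
the part of $X_i$ which comes from jobs of size at most $K$. Let $\Gamma_{i,t}$
be the event that
\[
X_i(u)\geq\rho u-\varepsilon t/2\ \text{ for all }u\leq t,\qquad
X_i^K((1-\varepsilon/4)t)\geq(\rho-3\varepsilon/4)t.
\]
Its probability tends to $1$ by the strong law of large numbers. On the event in
the statement we have $S_i+X_i(u)-u\geq\varepsilon t/2$ for all $u\leq t$, so
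the first busy period lasts beyond $a_i+t$. During $[a_i,a_i+t]$ the jobs other
than $i$ receive $t-S_i<(\rho-\varepsilon)t$ units of service. Hence at least
$\varepsilon t/4$ of the work counted in $X_i^K((1-\varepsilon/4)t)$ is left at
time $a_i+t$. It belongs to at least $\varepsilon t/(4K)$ jobs, each with
sojourn time above $\varepsilon t/4$. Take $c=\varepsilon/(4K)$.
\end{proof}

\begin{corollary}
\label{lower}If a policy has $P(T>t)=o(t\bar F(t))$ in a heavy-tailed model,
then $\liminf P(T>t)/\bar F((1-\rho)t)\geq1$.
\end{corollary}

\begin{proof}
By (\ref{cycle}), the event in Lemma \ref{backlog} has probability at most
$EN\cdot P(T>ct)/(ct)=o(\bar F(t))$. By independence, for each fixed $i$,
\[
P(N\geq i,\,T_i>t)\geq(P(N\geq i)-o(1))\,\bar F((1-\rho+\varepsilon)t).
\]
Sum over $i$ with Fatou's lemma, divide by $EN$ and let
$\varepsilon\rightarrow0$.
\end{proof}

In particular no policy has $\limsup P(T>t)/\bar F((1-\rho)t)<1$. This is the
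known sense \cite{WZ,YS} in which (\ref{best}) is best possible.

Write $D(\cdot\,|\,\cdot)$ for relative entropy. For models $P=(G,F)$ and
$Q=(G',F')$, the relative entropy per unit of time is
\[
h(Q|P)=\frac{D(G'|G)+D(F'|F)}{E_QA}.
\]

\begin{lemma}[Imitation]
\label{imitate}Let $P$ be exponential-tailed, $\rho\leq r<1$, $\alpha>1$ and
$\varepsilon>0$. There are a model $Q=(G',F')$ of load $r$ and constants
$p,C>0$ such that
\[
Q(S>x)\sim px^{-\alpha},\qquad\frac{dF'}{dF}\leq\frac{C}{\bar F},\qquad
h(Q|P)\leq\eta(r)-(1-r)\theta^{\ast}+\varepsilon.
\]
If $P$ has Poisson arrivals, so has $Q$. If $r=\rho$, then $G'=G$ and $F'$ has
the same moments as $F$ of all integer orders below $\alpha$.
\end{lemma}

\begin{proof}
We first cut the half-line into cells. Let $x_0=1$,
$x_{k+1}=\inf\{x:\bar F(x)\leq\bar F(x_k)/2\}$ and $I_k=(x_k,x_{k+1}]$. Since
$\bar F$ is positive and right-continuous, $x_k$ increases strictly to infinity
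and $F(I_k)\geq\bar F(x_k)/2$. By (\ref{exptail}),
$\bar F((1+\delta)x)/\bar F(x)\rightarrow0$ for each $\delta>0$, and therefore
$x_{k+1}/x_k\rightarrow1$. The conditional laws $H_k=F(\cdot\,|I_k)$ satisfy
\begin{equation}
\frac{dH_k}{dF}\leq\frac{2}{\bar F},\qquad
D(H_k|F)\leq\log\frac{2}{\bar F(x_k)}\sim\theta^{\ast}x_k. \label{cell}
\end{equation}

Next we raise the load to $r$. Put $J=\eta(r)-(1-r)\theta^{\ast}$, the supremum
in (\ref{frontier}). For $0\leq\theta<\theta^{\ast}$ let
\[
dF_\theta(x)=M(\theta)^{-1}e^{\theta x}dF(x),\qquad
dG_\theta(a)=M(\theta)e^{-\Psi(\theta)a}dG(a).
\]
Denote the mean of $G_\theta$ by $\tau_\theta$ and that of $F_\theta$ by
$\rho_\theta\tau_\theta$. Then $\rho_\theta$ is continuous, $\rho_0=\rho$, and
\[
D(G_\theta|G)+D(F_\theta|F)=\tau_\theta(\theta\rho_\theta-\Psi(\theta)).
\]
If $\rho_\theta=r$ for some $\theta$, take $G'=G_\theta$ and
$\tilde F=F_\theta$, with $\theta=0$ when $r=\rho$. The model
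$\tilde Q=(G',\tilde F)$ has load $r$ and
$h(\tilde Q|P)=r\theta-\Psi(\theta)\leq J$.

Otherwise $\rho_\theta<r$ for all $\theta$. Fix
$\theta>\theta^{\ast}-\varepsilon/2$ and take $G'=G_\theta$ and
$\tilde F=(1-p_k)F_\theta+p_kH_k$, where $k$ is large and $p_k$ makes the mean
of $\tilde F$ equal to $r\tau_\theta$. Then
$p_kx_k\rightarrow(r-\rho_\theta)\tau_\theta$ as $k\rightarrow\infty$. Convexity
of relative entropy and (\ref{cell}) give
\begin{align*}
h(\tilde Q|P)&\leq\theta\rho_\theta-\Psi(\theta)
+\theta^{\ast}(r-\rho_\theta)+o(1)\\
&=r\theta-\Psi(\theta)+(\theta^{\ast}-\theta)(r-\rho_\theta)+o(1),
\end{align*}
which is below $J+\varepsilon/2$ for large $k$. In both cases $\tilde F$ is
light-tailed with unbounded support. Moreover $d\tilde F/dF\leq2/\bar F$,
because $e^{\theta x}/M(\theta)\leq1/\bar F(x)$ by Markov's inequality.

It remains to attach a heavy tail without changing the load. The probability law
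\[
H=\sum_{k\geq0}(x_k^{-\alpha}-x_{k+1}^{-\alpha})H_k
\]
has $dH/dF\leq2/\bar F$. Its tail at $x_k$ equals $x_k^{-\alpha}$, hence is
asymptotic to $x^{-\alpha}$. Let $m\geq1$ be the largest integer below $\alpha$,
and choose $K$ so that $[0,K)$ contains at least $m+1$ points of the support of
$\tilde F$. The Gram matrix of $1,x,\dots,x^m$ in $L^2([0,K],\tilde F)$ is
invertible. So there is a bounded function $w$, polynomial on $[0,K]$ and zero
elsewhere, with
\[
\int x^jw\,d\tilde F=\int x^j\,dH,\qquad j=0,\dots,m.
\]
For $0<p\leq p_0=1/\sup|w|$, the measure $F^{(p)}=(1-pw)\tilde F+pH$ is a
probability law with the same first $m$ moments as $\tilde F$. Its tail is
asymptotic to $px^{-\alpha}$ and $dF^{(p)}/dF\leq C/\bar F$ for some $C$. As
$-\log\bar F(x)=O(1+x)$, the last bound shows $D(F^{(p_0)}|F)<\infty$. By
convexity again,
\[
D(F^{(p)}|F)\leq D(\tilde F|F)+(p/p_0)D(F^{(p_0)}|F),
\]
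and $F'=F^{(p)}$ has the required properties when $p$ is small. Finally,
$G_\theta$ inherits the moment assumption from $G$ and is exponential if $G$ is.
\end{proof}

The next theorem shows that a policy has to choose between $P$ and $Q$ at every
large scale.

\begin{theorem}[Dichotomy]
\label{dichotomy}Let $P$ be exponential-tailed, $\rho\leq r<1$, $\alpha>1$ and
$\varepsilon>0$, and let $Q$ be given by Lemma \ref{imitate}. There are
$c,t_0>0$ such that, for every policy and every $t\geq t_0$,
\[
P(T>t)\geq e^{-(\eta(r)+2\varepsilon)t}\qquad\text{or}\qquad
Q(T>ct)\geq ct^{1-\alpha}.
\]
\end{theorem}

\begin{proof}
We let the busy period start with one large job. Either it leaves early and
Lemma \ref{backlog} applies under $Q$, or it stays and we transfer this event to
$P$. Write $f=dF'/dF$, $g=dG'/dG$, $\tau=E_QA$ and $h=h(Q|P)$. Fix
$\delta\in(0,r)$, let $n=\lceil(1+\delta)t/\tau\rceil$ and define
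\begin{align*}
U_t&=\{(1-r+\delta)t<S_1\leq(1-r+2\delta)t\},\\
V_t&=\Big\{a_{n+1}>t,\ \ \prod_{i=1}^ng(A_i)\prod_{i=2}^nf(S_i)
\leq e^{n\tau(h+\delta)}\Big\}.
\end{align*}
Let $\Gamma_{1,t}$ and $c_0$ come from Lemma \ref{backlog}, applied to $Q$ and
$\delta$. The event $V_t\cap\Gamma_{1,t}$ is independent of $S_1$, and its
$Q$-probability tends to $1$ by the law of large numbers. Hence, for some
$c_1>0$ and all large $t$,
\[
Q(U_t\cap V_t\cap\Gamma_{1,t})\geq2c_1t^{-\alpha}.
\]
Nothing so far depends on the policy.

If $Q(U_t\cap\Gamma_{1,t}\cap\{T_1\leq t\})\geq c_1t^{-\alpha}$, then Lemma
\ref{backlog} and (\ref{cycle}) give
$Q(T>c_0t)\geq c_0c_1t^{1-\alpha}/E_QN$. This is the second alternative.

If not, the event $R=U_t\cap V_t\cap\{T_1>t\}$ has $Q(R)\geq c_1t^{-\alpha}$.
Since $a_{n+1}>t$ on $V_t$ and the policy does not anticipate, $R$ is determined
by the seed and $(A_i,S_i)_{i\leq n}$. The density of $Q$ with respect to $P$
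for these variables is $\prod_{i\leq n}g(A_i)f(S_i)$. On $R$ it is at most
$Ce^{n\tau(h+\delta)}/\bar F((1-r+2\delta)t)$. Therefore
\begin{align*}
EN\cdot P(T>t)\geq P(R)
&\geq c_1C^{-1}t^{-\alpha}\,\bar F((1-r+2\delta)t)\,e^{-n\tau(h+\delta)}\\
&=\exp\big\{-t\big[(1-r+2\delta)\theta^{\ast}
+(1+\delta)(h+\delta)+o(1)\big]\big\}.
\end{align*}
As $(1-r)\theta^{\ast}+h\leq\eta(r)+\varepsilon$, the first alternative follows
if $\delta$ was chosen small enough.
\end{proof}

\section{A blind policy and its tails}

Number the jobs, and measure time, from the start of the current busy period.
Job $i$ is given the threshold
\[
b_i=(\log(i+1))^2.
\]
It is \emph{fresh} while it has received less than $b_i$ units of service. Its
work beyond the threshold, $z_i=(S_i-b_i)^+$, is \emph{excess} work. Let
$\xi(u)$ be the amount of excess work done during $[0,u]$. Let $\varphi$ be
non-decreasing and $1$-Lipschitz on $[0,\infty)$ with $\varphi(0)=0$. The policy
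$\pi[\varphi]$ runs the time slot $[k,k+1)$, $k=0,1,\dots$, as follows.

\begin{itemize}
\item If $\xi(k)<\varphi(k)$, the slot is \emph{closed}. The server works on the
earliest job present.

\item If $\xi(k)\geq\varphi(k)$, the slot is \emph{open}. The server works on
the earliest fresh job present. If there is none, it is shared equally by the
jobs with the least attained service.
\end{itemize}

This policy is blind, and its service rates change finitely often in a busy
period. The thresholds grow more slowly than any power of $i$, yet fast enough
that $\sigma(\kappa)=\sum_{i\geq1}e^{-\kappa b_i}$ is finite for all $\kappa>0$.

\begin{theorem}[Light tails]
\label{light}Take a light-tailed model, $0\leq\theta<\theta^{\ast}$ and
$\psi>\Psi(\theta)$. There is $C<\infty$ such that under $\pi[\varphi]$, for all
$t>0$ and $0<\kappa<\theta^{\ast}-\theta$,
\[
P(T>t)\leq P(\TF>t)+C\exp\big\{2M(\theta+\kappa)\sigma(\kappa)
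-\kappa(\varphi(t)-1)-(\theta-\psi)t\big\}.
\]
\end{theorem}

\begin{proof}
The point is that the excess work of the whole infinite sequence,
$Z=\sum_{i\geq1}z_i$, has exponential moments like a single job. Say that job
$i$ is \emph{overtaken} if a later job is served while $i$ is present. A job
which is not overtaken has $T_i\leq W_i+S_i$. Such jobs therefore contribute at
most $P(\TF>t)$ to (\ref{cycle}).

Suppose job $i\leq N$ is overtaken and $T_i>t$. Let $v=a_i+T_i$, and let
$u\leq v$ be the end of the last interval in which a later job is served in the
presence of $i$. The slot $k$ with $k<u\leq k+1$ is open, and just before $u$ no
job $j\leq i$ in the system is fresh. In particular $z_i>0$. During $[u,v]$ only
jobs $j\leq i$ are served, so only excess work is done. Thus
\[
Z\geq\xi(k)+v-u\geq\varphi(k)+v-k-1\geq\varphi(v)-1\geq\varphi(t)-1.
\]
The busy period is also longer than $t$, so $a_n\leq t\leq S_1+\dots+S_n$ for
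some $n$. Let $\nu$ be the number of indices $i\geq1$ with $z_i>0$. Since
$\nu\leq2^\nu$, the number of overtaken jobs $i\leq N$ with $T_i>t$ is at most
\[
\sum_{n\geq1}2^\nu\exp\big\{\kappa(Z-\varphi(t)+1)+\psi(t-a_n)
+\theta(S_1+\dots+S_n-t)\big\}.
\]
The expectation of each term factorizes over the jobs. For $s\in\{0,\theta\}$,
\[
E\big[2^{\one\{z_i>0\}}e^{sS_i+\kappa z_i}\big]
\leq M(s)+2M(s+\kappa)e^{-\kappa b_i}
\leq M(s)\exp\big\{2M(\theta+\kappa)e^{-\kappa b_i}\big\}.
\]
We use this with $s=\theta$ for $i\leq n$ and with $s=0$ for $i>n$. As
$EN\geq1$, the claim follows with
$C=\sum_{n\geq1}M(\theta)^n(Ee^{-\psi A})^{n-1}$, which is finite because
$\psi>\Psi(\theta)$.
\end{proof}

For heavy tails we first check that closed slots occur only early in a busy
period.

\begin{lemma}
\label{early}Take any model and suppose that, for some $c>0$,
\begin{equation}
k-\varphi(k)\geq\rho k+ck/\log k\quad\text{for all large }k. \label{margin}
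\end{equation}
Let $L$ be the end of the last closed slot of the first busy period, or $0$ if
there is none. Then $P(L>t)$ decays faster than every power of $t$.
\end{lemma}

\begin{proof}
Let $y_i=\min(S_i,b_i)$ and $Y(k)=\sum_{a_i\leq k}y_i$. If $k<B$ and slot $k$ is
closed, then $Y(k)\geq k-\xi(k)>k-\varphi(k)$. Put $\delta=c/(3\log k)$. It is
enough to show that $P(Y(k)>\rho k+3\delta k)\leq2\exp(-k^{1/3})$ for large $k$.

Let $n=\lceil(1+\delta)k/EA\rceil$. Since
$E\min(A,k^{1/4})\geq EA-O(k^{-\zeta/4})$, the sum
$\sum_{i\leq n}\min(A_i,k^{1/4})$ has mean at least $k+\delta k/2$ for large
$k$. Hoeffding's inequality gives
\[
P(a_{n+1}\leq k)\leq\exp\big(-\delta^2k^2/(2nk^{1/2})\big).
\]
If $a_{n+1}>k$, then $Y(k)\leq y_1+\dots+y_n$. This sum has mean at most
$nES\leq\rho k+2\delta k$ for large $k$, so that
\[
P(y_1+\dots+y_n>\rho k+3\delta k)\leq\exp\big(-2\delta^2k^2/(nb_n^2)\big).
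\]
Both bounds are eventually below $\exp(-k^{1/3})$.
\end{proof}

\begin{theorem}[Heavy tails]
\label{heavy}In every heavy-tailed model for which (\ref{margin}) holds, the
policy $\pi[\varphi]$ satisfies $P(T>t)\sim\bar F((1-\rho)t)$.
\end{theorem}

\begin{proof}
By Corollary \ref{lower} only the upper bound is needed. As is usual for results
of this type (compare \cite{NuWZ}), we split (\ref{cycle}) according to the size
of the job and treat small jobs by truncation. Let $-\alpha$ be the index of
$\bar F$ and $\beta=(1-\rho)/4$. Fix $q\in(1,\min(\alpha,2))$, then
$K>\alpha/(q-1)$, and then $\delta\in(0,\beta]$ so small that
\begin{equation}
2K-\beta(q-1)/(2\delta)<-\alpha. \label{delta}
\end{equation}
Let $0<\varepsilon<\beta$.

\emph{Large jobs.} Since $S_i$ is independent of $\{N\geq i\}$, the jobs with
$S_i>(1-\rho-\varepsilon)t$ contribute at most $\bar F((1-\rho-\varepsilon)t)$
to (\ref{cycle}). We show that all other jobs contribute $o(\bar F(t))$. The
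theorem then follows on letting $\varepsilon\rightarrow0$.

\emph{Medium jobs.} If $T_i>t$, then $W_i+S_i+X_i(t)>t$. So the jobs with
$\delta t<S_i\leq(1-\rho-\varepsilon)t$ contribute at most
\[
\bar F(\delta t)\sum_{i\geq1}P\big(N\geq i,\ W_i+X_i(t)>(\rho+\varepsilon)t\big).
\]
The sum tends to $0$ by dominated convergence, and
$\bar F(\delta t)=O(\bar F(t))$.

\emph{Small jobs.} These are the jobs with $S_i\leq\delta t$. We have
\[
E[N;N>t^K]\leq t^{-K(q-1)}EN^q,\qquad
E[N;L>\beta t]\leq\Vert N\Vert_qP(L>\beta t)^{1-1/q},
\]
and both bounds are $o(\bar F(t))$, the second by Lemma \ref{early}. We may
therefore restrict attention to the event $\{N\leq t^K,\ L\leq\beta t\}$. There,
for large $t$, all thresholds $b_1,\dots,b_N$ are below $\delta t$. Call the
first $S_l'=\min(S_l,\delta t)$ units of job $l$ \emph{short} work. By the rule
for open slots, from time $L$ on the server does short work whenever there is
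any.

Let $i\leq N$ be a small job with $T_i>t$ and put $v=a_i+t$. Let $j$ be the last
of the jobs $1,\dots,i$ which finds no short work on arrival, and let $m$ be the
last job to arrive by time $v$. Short work is present throughout $[a_j,v]$, and
all of it belongs to the jobs $j,\dots,m$. Hence
\[
\sum_{l=j}^mS_l'\geq v-a_j-L\geq(\rho+\beta)(a_m-a_j)+3\beta t-\beta t,
\]
where we used $v-a_j\geq\max(a_m-a_j,t)$ and $\rho+4\beta=1$. As
$S_m'\leq\beta t$, it follows that
\begin{equation}
\sup_{n\geq j}\ \sum_{l=j}^{n}\big(S_l'-(\rho+\beta)A_l\big)\geq\beta t.
\label{walk}
\end{equation}

Put $s=(q-1)\log t/(2\delta t)$. From $e^x\leq1+x+x^qe^x$ for $x\geq0$ we get
\[
Ee^{sS_1'}\leq1+sES+s^qt^{(q-1)/2}ES^q=1+sES+o(s),
\]
while $Ee^{-s(\rho+\beta)A}=1-s(\rho+\beta)EA+o(s)$. The product is at most $1$
for large $t$. By the maximal inequality for positive supermartingales,
(\ref{walk}) has probability at most $e^{-s\beta t}=t^{-\beta(q-1)/(2\delta)}$
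for each fixed $j$. There are at most $t^K$ values of $j$ and at most $t^K$ jobs
to count. By (\ref{delta}), the small jobs contribute $o(\bar F(t))$.
\end{proof}

\section{Application to Robust Scheduling}

Fix a non-decreasing function $\ell\geq1$ which tends to infinity. (Its choice
matters only in Section \ref{entire}.) Define $\pi_r=\pi[\varphi_r]$, where
\[
\varphi_r(u)=(1-r)\int_0^u\Big(1-\frac{1}{\log(e+v)}\Big)dv\quad(0<r<1),\qquad
\varphi_1(u)=\int_0^u\frac{dv}{\ell(v)}.
\]
In both cases $\varphi_r(u)=(1-r)u+o(u)$, and (\ref{margin}) holds in every
model with $\rho\leq r$. The two preceding sections now give the main result.

\begin{theorem}
\label{main}Let $0<r\leq1$.\newline
(i) Every $r$-robust policy $\pi$ satisfies $d(\pi,P)\leq\min\{\gamma,\eta(r)\}$
in every exponential-tailed model $P$ with $\rho\leq r$.\newline
(ii) In every heavy-tailed model with $\rho\leq r$, the blind policy $\pi_r$
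satisfies
\[
P(T>t)\sim\bar F((1-\rho)t).
\]
(iii) In every exponential-tailed model with $\rho\leq r$, it satisfies
\[
-\log P(T>t)\sim\min\{\gamma,\eta(r)\}\,t.
\]
If $\gamma<\eta(r)$, then moreover $P(T>t)\leq(1+o(1))P(\TF>t)$.
\end{theorem}

\begin{proof}
(i) Proposition \ref{range} gives the bound $\gamma$. Let $r<1$ and take $Q$ as
in Theorem \ref{dichotomy}. By (\ref{robust}) for $Q$, the second alternative
there fails along a sequence $t\rightarrow\infty$. So
$d(\pi,P)\leq\eta(r)+2\varepsilon$, and $\varepsilon$ is arbitrary. A $1$-robust
policy is $r$-robust for all $r<1$, and $\eta$ is continuous.

(ii) This is Theorem \ref{heavy}.

(iii) By (ii), the second alternative now fails for all large $t$, and the
argument for (i) gives $P(T>t)\geq e^{-\min\{\gamma,\eta(r)\}t+o(t)}$. The last
term in Theorem \ref{light} has decay rate $(1-r)\kappa+\theta-\psi$. As
$\kappa\uparrow\theta^{\ast}-\theta$ and $\psi\downarrow\Psi(\theta)$, this
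tends to $(1-r)\theta^{\ast}+r\theta-\Psi(\theta)$. Optimizing over $\theta$, we
obtain
\[
P(T>t)\leq P(\TF>t)+e^{-\eta(r)t+o(t)},
\]
and both claims follow.
\end{proof}

\begin{corollary}[No information]
\label{none}A policy which satisfies (\ref{robust}) in all heavy-tailed models
has the worst possible decay rate $\gamma_b$ in every exponential-tailed model.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}(i), $\eta(1)=\gamma_b$ and Proposition \ref{range}.
\end{proof}

\begin{corollary}[Further moments do not help]
Let $P=(G,F)$ be exponential-tailed and $m\geq1$. Suppose $\pi$ satisfies
(\ref{robust}) in all heavy-tailed models with interarrival law $G$ whose job
sizes have the same first $m$ moments as $F$. Then
$d(\pi,P)\leq\min\{\gamma,(1-\rho)\theta^{\ast}\}=d(\pi_\rho,P)$.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{main}(i) take $r=\rho$ and $\alpha>m$, and use the
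last sentence of Lemma \ref{imitate}.
\end{proof}

\begin{remark}
Part (i) of Theorem \ref{main} uses robustness for one tail index $\alpha$ only,
which can be prescribed. Since Lemma \ref{imitate} preserves Poisson arrivals,
the theorem and its corollaries also hold within the class of M/G/1 queues.
\end{remark}

\begin{remark}
The limit in (\ref{exptail}) cannot simply be dropped from (i). Let $A\equiv1$,
and let $F$ have mass $2^{-j-1}e^{-2^j}$ at $2^j$ for $j\geq0$ and the remaining
mass at $1/2$. Then $\theta^{\ast}=1$ and $M(1)<e$, so $\rho<1$ and
$\gamma=1>\eta(r)$ for $r\geq\rho$. Modify $\pi_r$ by also closing slot $k$ when
at least $\sqrt k$ jobs have arrived by time $k$ and all their sizes are powers
of $2$. In this model the new policy is FCFS and has decay rate $\gamma$. A
regularly varying law is not carried by the powers of $2$, so in a heavy-tailed
model the new rule closes slot $k$ with probability at most $p^{\sqrt k}$, for
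some $p<1$. Lemma \ref{early} and Theorem \ref{heavy} remain valid, and the
policy is $r$-robust.
\end{remark}

\section{Examples}

In this section arrivals are Poisson with rate $\lambda$, so that
$\Psi=\lambda(M-1)$ is strictly convex. When the load is known, Theorem
\ref{main} shows that robustness costs no decay rate precisely if
\begin{equation}
\Psi((1-\rho)\theta^{\ast})\geq(1-\rho)\theta^{\ast}. \label{free}
\end{equation}

\subsection{The whole trade-off: the M/M/1 queue}

For exponential sizes of rate $\mu$ we have $\theta^{\ast}=\mu$ and
$\Psi(\theta)=\lambda\theta/(\mu-\theta)$. For $\rho\leq r\leq1$ the supremum in
(\ref{frontier}) is attained at $\theta=\mu-\sqrt{\lambda\mu/r}$, and the best
$r$-robust decay rate is
\[
\eta(r)=\lambda+\mu-2\sqrt{r\lambda\mu}.
\]
It decreases strictly from the FCFS rate $\mu-\lambda$ at $r=\rho$ to the busy
period rate $(\sqrt\mu-\sqrt\lambda)^2$ at $r=1$. The decay rate found in
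\cite{NaWZ} for limited processor sharing with $c>1/(1-\rho)$ positions is at
most $\eta(1-1/c)$, and hence strictly smaller than that of $\pi_\rho$.

\subsection{A threshold in the shape: Gamma job sizes}

Let $M(\theta)=(1-\theta/\mu)^{-k}$ with $k>0$, so that $\lambda=\rho\mu/k$.
Condition (\ref{free}) reads $(\rho^{-k}-1)/k\geq\rho^{-1}-1$, and the left side
increases strictly with $k$. Whatever the load, robustness is therefore free if
$k\geq1$. If $k<1$, the decay rate drops to $(1-\rho)\mu<\gamma$.

\subsection{Rational mgf: phase-type job sizes}

The mgf of a phase-type law has a pole at $\theta^{\ast}$. Theorem \ref{tauber}
gives (\ref{exptail}), so Theorem \ref{main} applies to all these laws. For a
mixture of exponentials with weights $p_j>0$ and at least two distinct rates
$\mu_j$, we have $\theta^{\ast}=\min\mu_j$ and
\[
\frac{\Psi(\theta)}{\theta}=\sum_j\frac{\lambda p_j/\mu_j}{1-\theta/\mu_j}
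<\frac{\rho}{1-\theta/\theta^{\ast}},\qquad0<\theta<\theta^{\ast}.
\]
Hence (\ref{free}) fails at every load, and the best rate with known load is
$(1-\rho)\min\mu_j$.

\section{Entire moment generating functions\label{entire}}

Suppose now that $\theta^{\ast}=\infty$. If $r<1$, we may take $\kappa$ as large
as we like in Theorem \ref{light}, and $\pi_r$ satisfies
\begin{equation}
P(T>t)\leq P(\TF>t)+O(e^{-Kt})\quad\text{for every }K>0. \label{asFCFS}
\end{equation}
Without a bound on the load, the same can be achieved under any prescribed
growth bound on the mgf, but not for all entire mgfs together.

\begin{theorem}
\label{super}(i) Let $m:[0,\infty)\rightarrow[1,\infty)$ be non-decreasing. One
can choose $\ell$ so that $\pi_1$ satisfies (\ref{best}) in every heavy-tailed
model, and (\ref{asFCFS}) in every model with $M(\theta)\leq m(\theta)$ for all
large $\theta$.\newline
(ii) For every $1$-robust policy $\pi$ there is a model $P$ with Poisson
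arrivals and $\theta^{\ast}=\infty$ in which $d(\pi,P)=\gamma_b<\gamma$.
\end{theorem}

\begin{proof}
(i) The first claim is Theorem \ref{main}(ii). Let $\ell$ grow so slowly that
$\ell(t)+m(\ell(t)^2)\leq\sqrt t$ for large $t$. Apply Theorem \ref{light} with
$\theta=0$, $\psi=1$ and $\kappa=(K+2)\ell(t)$. For large $t$ we have
$M(\kappa)\leq\sqrt t$, and also $\varphi_1(t)\geq t/\ell(t)$. The exponent in
Theorem \ref{light} is then at most
\[
2\sigma(1)\sqrt t-(K+2)t+(K+2)\sqrt t+t,
\]
which is eventually below $-Kt$.

(ii) Let arrivals be Poisson with rate $1$. We choose $0=K_0<K_1<\dots$
inductively. Given $K_0,\dots,K_{n-1}$, let $F_n$ have hazard rate $j+1$ on
$[K_{j-1},K_j)$ for $1\leq j<n$, and $n+1$ on $[K_{n-1},\infty)$. The
corresponding model $P_n$ is exponential-tailed with load at most $1/2$. By
Corollary \ref{none} there is $t_n\geq n$ with
$P_n(T>t_n)>e^{-(\gamma_b(P_n)+1/n)t_n}$. By (\ref{cycle}) and monotone
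convergence we can choose $K_n\geq K_{n-1}+1$ such that
\begin{equation}
E_{P_n}\Big[\sum_{i=1}^N\one\{T_i>t_n\};\ \max_{i\leq N}S_i<K_n\Big]
>e^{-(\gamma_b(P_n)+1/n)t_n}. \label{finite}
\end{equation}
Let $P$ be the model whose size law $F$ has hazard rate $j+1$ on $[K_{j-1},K_j)$
for all $j\geq1$. It has $\theta^{\ast}=\infty$. Since $F$ agrees with $F_n$ on
$[0,K_n)$, the left side of (\ref{finite}) is the same under $P$ as under $P_n$.
Since $F$ is stochastically smaller than $F_n$, we have
$\gamma_b(P_n)\leq\gamma_b(P)$. Hence $d(\pi,P)\leq\gamma_b(P)$, and equality
holds by Proposition \ref{range}. Finally $0<\gamma<\infty$, as $F$ is
light-tailed and unbounded, and $\gamma_b\leq(1-\rho)\gamma$.
\end{proof}

The choice $m(\theta)=\exp(\exp(\theta^2))$ in (i) covers every $F$ with
$\bar F(x)\leq e^{-cx\log x}$ for some $c>0$ and all large $x$. This includes
bounded sizes, Gaussian and Poisson-type tails, and Weibull laws of shape above
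$1$. On the union of this class with the regularly varying laws, a single blind
non-learning policy thus has the optimal decay rate, respectively the optimal
tail (\ref{best}), at every load. We do not claim the optimal light-tailed
\emph{constant}, which for a known M/G/1 model and known sizes is smaller than
that of FCFS \cite{YS}.

\end{document}
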